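\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}\nolimits}
\newcommand{\proj}{\opname{proj}}
\newcommand{\add}{\opname{add}}
\newcommand{\rad}{\opname{rad}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\End}{\opname{End}}
\newcommand{\HA}{\mathcal{H}(\mathsf{s}\tau\text{-}\mathsf{tilt}\,A)}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[Support $\tau$-tilting graphs and counting modules]{On support $\tau$-tilting graphs and counting modules of gentle algebras}
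\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gentle algebras; Support $\tau$-tilting modules; Bongartz completion}

\begin{abstract}
Fu, Geng, Liu and Zhou proved that the support $\tau$-tilting graph of a finite-dimensional gentle algebra is connected and has the reachable-in-face property. We give a short proof of both statements which uses neither a surface model nor $\tau$-tilting reduction. Gentleness enters only once, to provide a module that counts the indecomposable summands of two-term presilting complexes. The rest is a descent along Bongartz completions and an application of Nakayama's lemma.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Background}

Adachi, Iyama and Reiten \cite{AIR} showed that the support $\tau$-tilting modules of a finite-dimensional algebra form a regular graph under mutation. This graph can be disconnected, even for a connected algebra (cf.\ \cite{DIJ,HL}).

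For gentle algebras, Fu, Geng, Liu and Zhou \cite{FGLZ} proved that the graph and all its faces are connected. They represent $\tau$-rigid modules by arcs on a tiled surface \cite{BS}, and shorten a sincere arc by a case analysis of its crossings with the tiling. They then pass to faces by means of Jasso's reduction \cite{J} and Schr\"oer's theorem \cite{S} that rigid modules over gentle algebras have gentle endomorphism algebras.

Later work covers larger classes. Asai \cite{As} determined the number of components for complete gentle algebras, and showed that a connected special biserial algebra has at most two. He relies on a description of the purely non-rigid region of the real Grothendieck group, and on the closure of these classes under reduction. He, Zhou and Zhu \cite{HZZ} proved connectedness for skew-gentle algebras using flips of tagged arcs. Building on this, He and Le \cite{HL} classified the components for surface rigid algebras.

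This note gives a proof for gentle algebras that needs none of these tools. Its inputs are the Butler--Ringel classification of modules \cite{BR} and the basic facts on silting complexes stated in Lemmas~\ref{l:AIR} and~\ref{l:silting}.

\subsection{Main results}

Throughout, $A$ is a finite-dimensional algebra over an algebraically closed field $k$, and modules are finitely generated right modules. For a module or complex $X$, we write $\#X$ for the number of its indecomposable summands counted with multiplicity, and $|X|$ for the number of their isomorphism classes. Put $n=|A|$. A \emph{$\tau$-rigid pair} $(N,P)$ consists of a module $N$ and a projective module $P$ with $\Hom_A(N,\tau N)=0=\Hom_A(P,N)$. It is \emph{support $\tau$-tilting} if $|N|+|P|=n$.

\begin{definition}[support $\tau$-tilting graph]
The vertices of $\HA$ are the basic support $\tau$-tilting pairs up to isomorphism. Two of them are adjacent when they share exactly $n-1$ indecomposable summands. The \emph{face} of a basic $\tau$-rigid pair is the full subgraph on the vertices having that pair as a summand.
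\end{definition}

We reprove the following two theorems.

\begin{theorem}[{\cite{FGLZ}}]\label{t:connected}
If $A$ is gentle, then $\HA$ is connected.
\end{theorem}

\begin{definition}[reachable-in-face]
The graph $\HA$ has the \emph{reachable-in-face property} if two vertices of a face that are joined by a path in $\HA$ are always joined by a path in that face.
\end{definition}

\begin{theorem}[{\cite{FGLZ}}]\label{t:face}
If $A$ is gentle, then $\HA$ has the reachable-in-face property.
\end{theorem}

Both follow from a criterion which applies to any algebra. It is phrased in terms of two-term presilting complexes, which correspond to $\tau$-rigid pairs (see Section~\ref{ss:two-term}).

\begin{definition}[counting module]
An $A$-module $M$ is a \emph{counting module} if there is an integer $c>0$ such that the functor $F=\Hom_{K^b(\mod A)}(-,M\oplus M[1])$ satisfies
\[
\dim F(X)=c\cdot\#X
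\]
for every two-term presilting complex $X$.
\end{definition}

\begin{theorem}\label{t:criterion}
If $A$ has a counting module, then every face of $\HA$ is connected.
\end{theorem}

A gentle algebra has an explicit counting module, with $c=2$. The point of such a module is that it makes $\#$ subadditive on triangles. This inequality can be used directly inside each face, so no reduced algebra has to be identified. It shows that a linear form $\delta$ attached to the face takes only the values $-1,0,1$ on the relevant indecomposable complexes. An averaging argument then connects those with $\delta\geq0$ to the top of the face, and those with $\delta\leq0$ to the bottom. Nakayama's lemma joins the two halves.

Several ingredients have precedents. The induction from links to faces is that of \cite[Section~4]{FGLZ}. The modules of maximal paths, of which our counting module is built, and the form $\delta$ (as the pairing with a class $h_U$) both occur in \cite{As}. Lemma~\ref{l:descent} parallels the theorem proved there that every two-term silting complex over a connected special biserial algebra is reachable from $A$ or $A[1]$. In the surface model of \cite{OPS}, the number $c=2$ counts the ends of an arc, and a similar count of string summands by ranks is \cite[Lemma~5.7]{GLS}. Exchange triangles with at most two middle terms are studied in \cite{AMN,AHIKM} in connection with convex $g$-polytopes. Finally, our descent is an algebraic relative of Hatcher's surgery on arcs \cite{H}.

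Section~\ref{s:gentle} constructs the counting module of a gentle algebra. Section~\ref{s:links} shows that a counting module forces links to be connected, and Section~\ref{s:proofs} derives the three theorems. Standard material on Bongartz completions is collected in Appendix~\ref{s:appendix}.

\section{Gentle algebras and their counting modules}\label{s:gentle}

\subsection{Two-term complexes}\label{ss:two-term}

We work in the Hom-finite Krull--Schmidt category $\K=K^b(\proj A)$ and write $\Ext^1(X,Y)=\Hom(X,Y[1])$. A complex $X$ is \emph{presilting} if $\Hom(X,X[j])=0$ for all $j>0$. It is \emph{silting} if moreover it generates $\K$ as a thick subcategory. It is \emph{two-term} if it is isomorphic to a complex concentrated in degrees $-1$ and $0$. Two-term complexes are closed under extensions and summands, and any two of them satisfy $\Hom(X,Y[j])=0$ for $j\geq2$.

\begin{lemma}[{\cite[Section~3]{AIR}}]\label{l:AIR}
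Send a $\tau$-rigid pair $(N,P)$ to the direct sum of $P[1]$ and the minimal projective presentation of $N$. On isomorphism classes, this is a bijection onto the two-term presilting complexes. It respects direct sums, and support $\tau$-tilting pairs correspond to two-term silting complexes.
\end{lemma}

We therefore regard the vertices of $\HA$ as basic two-term silting complexes. The face of a basic two-term presilting complex $U$ is denoted by $\F_U$.

\subsection{Gentle algebras}

Paths are composed from left to right, and $P_v=e_vA$. The finite-dimensional algebra $A=kQ/I$ is \emph{gentle} if the following hold.
\begin{itemize}
\item[(G1)] At most two arrows start, and at most two arrows end, at any vertex.
\item[(G2)] If $\alpha\neq\alpha'$ end where $\beta$ starts, exactly one of $\alpha\beta,\alpha'\beta$ lies in $I$.
\item[(G3)] If $\beta\neq\beta'$ start where $\alpha$ ends, exactly one of $\alpha\beta,\alpha\beta'$ lies in $I$.
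\item[(G4)] Paths of length two generate $I$.
\end{itemize}

As with the sign functions of \cite{BR}, give each vertex $v$ two \emph{sides} $v^+$ and $v^-$. By (G1)--(G3), we can let every arrow start at a side of its source and end at a side of its target in such a way that
\begin{itemize}
\item at most one arrow starts, and at most one arrow ends, at each side;
\item a path $\alpha\beta$ is nonzero in $A$ if and only if $\beta$ starts at the side where $\alpha$ ends.
\end{itemize}
In particular, the nonzero paths starting at a given side form a chain under extension.

A \emph{string} is a reduced walk in $Q$ which runs through no path of $I$ in either direction. Its \emph{string module} has one basis vector for each visit to a vertex, and the arrows act along the walk. By \cite[Section~3]{BR}, an indecomposable module is either a string module or a band module, and each band module $N$ satisfies $\tau N\cong N$. Hence indecomposable $\tau$-rigid modules are string modules.

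\subsection{The counting module}

Let $M$ be the vector space whose basis is the set of all sides, with $Me_v=kv^+\oplus kv^-$. An arrow acts by sending its starting side to its ending side and killing all other sides. The generators of $I$ act as zero, so $M$ is an $A$-module. Every nontrivial nonzero path acts by the same rule as an arrow.

\begin{proposition}\label{p:gentle}
If $A$ is gentle, then $M$ is a counting module with $c=2$.
\end{proposition}

\begin{proof}
Let $X=(X^{-1}\to X^0)$ be an indecomposable two-term presilting complex. Then $F(X)$ is the direct sum of the kernel and the cokernel of
\[
\partial\colon\Hom_A(X^0,M)\longrightarrow\Hom_A(X^{-1},M).
\]
We must show that $\dim F(X)=2$. For $X=P_v[1]$ we have $F(X)\cong Me_v$. Otherwise $X$ is the minimal projective presentation of a string module $N$.

Write the string as $p_1^{-1}q_1\cdots p_t^{-1}q_t$, where the $p_i,q_i$ are nonzero paths and only $p_1$ and $q_t$ may be trivial. Since the walk is reduced,
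\begin{itemize}
\item[(i)] $p_i$ and $q_i$ start at different sides of a vertex $v_i$;
\item[(ii)] $q_i$ and $p_{i+1}$ end at different sides of a common vertex.
\end{itemize}
Here a trivial path is regarded as starting and ending at one side of its vertex, chosen so that (i) holds. Let $x_i$ be the generator of the $i$th summand of $\bigoplus_{i=1}^tP_{v_i}$, and let $R$ be the submodule generated by
\begin{equation}\label{e:relations}
x_1p_1\alpha,\qquad x_iq_i-x_{i+1}p_{i+1}\quad(1\leq i<t),\qquad x_tq_t\beta.
\end{equation}
The arrows $\alpha$ and $\beta$ are those starting at the sides where $p_1$ and $q_t$ end. If there is no such arrow, the corresponding element is omitted.

By (ii), $R\cdot\rad A$ is spanned by the elements $x_ip$ in which $p$ properly extends a path that follows $x_i$ in \eqref{e:relations}. Together with (i), this shows that $(\bigoplus_iP_{v_i})/R\cong N$ and that the elements \eqref{e:relations} are linearly independent modulo $R\cdot\rad A$. So they give the minimal presentation $X$.

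Let $s$ be the number of elements in \eqref{e:relations}. They involve $t+s-1$ paths in all. In the bases of sides, $\partial$ is a matrix $k^{2t}\to k^{2s}$ to which each of these paths contributes one entry $\pm1$. By (i) and (ii), no two of these entries share a column or a row. Thus $\partial$ has rank $t+s-1$, and
\[
\dim F(X)=2t+2s-2(t+s-1)=2.\qedhere
\]
\end{proof}

\section{Connectedness of links}\label{s:links}

\subsection{Definition of links}

\begin{definition}
Let $U$ be a basic two-term presilting complex. Its \emph{link} $\LL_U$ is the following graph. The vertices are the indecomposable two-term complexes $X\notin\add U$, up to isomorphism, such that $U\oplus X$ is presilting. Distinct vertices $X,Y$ are adjacent when $X\oplus Y$ is presilting.
\end{definition}

Fix $U$ with $d=n-|U|\geq2$. Let $U\oplus B$ be its Bongartz completion, where $B=B_1\oplus\dots\oplus B_d$ with each $B_i$ indecomposable. Mutating at all of $B$, or at a single $B_i$, gives triangles
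\begin{align}
&B_i\longrightarrow U_i\longrightarrow C_i\longrightarrow B_i[1], && U_i\in\add U,\label{e:C}\\
&B_i\xrightarrow{\;f_i\;} V_i\longrightarrow B_i'\longrightarrow B_i[1], && V_i\in\add(U\oplus B/B_i).\label{e:exchange}
\end{align}
Put $C=C_1\oplus\dots\oplus C_d$. By Lemma~\ref{l:mutation}, the $C_i$ and $B_i'$ are indecomposable, and both $U\oplus C$ and $U\oplus B/B_i\oplus B_i'$ are basic two-term silting complexes. Every vertex $X$ of $\LL_U$ satisfies
\begin{equation}\label{e:extremal}
\Ext^1(B,X)=0=\Ext^1(X,C).
\end{equation}
The first equality is Lemma~\ref{l:bongartz}(b). The second follows from \eqref{e:C}, because $\Ext^1(X,U_i)=0=\Hom(X,B_i[2])$.

The indecomposable summands of $U\oplus B$ give a basis of $K_0(\K)$. So there is a linear form $\delta\colon K_0(\K)\to\mathbb{Z}$ which vanishes on $\add U$ and has $\delta(B_i)=1$ for all $i$. By \eqref{e:C}, $\delta(C_i)=-1$. The triangle $A\to U^+\to U'\to A[1]$ of Lemma~\ref{l:bongartz} has $U'\in\add U$ and $\add(U\oplus U^+)=\add(U\oplus B)$. Hence
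\[
\delta(A)=\delta(U^+)>0.
\]

\subsection{Links in the presence of a counting module}

In this subsection $A$ has a counting module, with associated functor $F$.

\begin{lemma}\label{l:count}
Let $X\xrightarrow{f}Y\to Z\to X[1]$ be a triangle in which each of $X,Y,Z$ is two-term presilting. Then $\#Y\leq\#X+\#Z$. If equality holds, then $F(f)$ is surjective.
\end{lemma}

\begin{proof}
Take dimensions in the exact sequence $F(Z)\to F(Y)\to F(X)$.
\end{proof}

\begin{lemma}\label{l:bound}
Every vertex $X$ of $\LL_U$ satisfies $-1\leq\delta(X)\leq1$.
\end{lemma}

\begin{proof}
By \eqref{e:extremal}, Lemma~\ref{l:silting}(c) applies to $X$ and the silting complex $U\oplus B$. It also applies to $X[1]$ and the silting complex $U\oplus C$. We obtain triangles
\[
T^1\xrightarrow{g}T^0\to X\to T^1[1]\qquad\text{and}\qquad X\to S^1\xrightarrow{h}S^0\to X[1],
\]
with $T^0,T^1\in\add(U\oplus B)$, with $S^0,S^1\in\add(U\oplus C)$, and with $g,h$ radical.

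Since $\Ext^1(X,U)=0$, every morphism $T^1\to U$ factors through $g$ and is therefore radical. So $T^1\in\add B$, and Lemma~\ref{l:count} gives
\[
\delta(X)=\delta(T^0)-\delta(T^1)\leq\#T^0-\#T^1\leq1.
\]
Since $\Ext^1(U,X)=0$, every morphism $U\to S^0$ factors through $h$. So $S^0\in\add C$, and
\[
-\delta(X)=\delta(S^0)-\delta(S^1)\leq\#S^1-\#S^0\leq1.\qedhere
\]
\end{proof}

The $B_i$ are pairwise adjacent, so they lie in one connected component $\Gamma_B$ of $\LL_U$. Likewise the $C_i$ lie in one component $\Gamma_C$. The next lemma is the heart of the proof.

\begin{lemma}\label{l:descent}
Every vertex with $\delta\geq0$ lies in $\Gamma_B$. Every vertex with $\delta\leq0$ lies in $\Gamma_C$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a component of $\LL_U$ and $X$ a vertex of $\Gamma$. Lemma~\ref{l:bongartz}, applied to $U\oplus X$, gives a triangle
\begin{equation}\label{e:descent}
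A\longrightarrow Y\longrightarrow U'\oplus X^{r}\longrightarrow A[1]
\end{equation}
with $U'\in\add U$, $r\geq0$ and $U\oplus X\oplus Y$ two-term silting. Each indecomposable summand of $Y$ lies in $\add U$ or in $\Gamma$. By Lemma~\ref{l:bound}, it has $\delta\leq1$. On the other hand,
\[
\delta(Y)=\delta(A)+r\delta(X)\geq 1+r\delta(X).
\]
So, counted with multiplicity, at least $1+r\delta(X)$ summands of $Y$ are vertices of $\Gamma$ with $\delta=1$.

Suppose that $\Gamma$ has a vertex with $\delta\geq0$. By the above, it has one with $\delta=1$. Among the vertices of $\Gamma$ with $\delta=1$, choose $X$ to minimize $m(X)$, where $m=\dim\Ext^1(-,B)$. The function $m$ vanishes on $A$ and on $\add U$. Minimality and the triangle \eqref{e:descent} therefore give
\[
(r+1)\,m(X)\leq m(Y)\leq r\,m(X).
\]
Thus $m(X)=0$. By \eqref{e:extremal}, $X\oplus B$ is presilting, and so $\Gamma=\Gamma_B$.

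For the second claim, use the other triangle $A\to U''\oplus X^{r}\to Y\to A[1]$ of Lemma~\ref{l:bongartz}, for which $-\delta(Y)\geq1-r\delta(X)$. The same argument applies with $-\delta$ in place of $\delta$ and with $m=\dim\Ext^1(C,-)$, which vanishes on $A[1]$ and on $\add U$.
\end{proof}

\begin{theorem}\label{t:link}
If $A$ has a counting module and $|U|\leq n-2$, then $\LL_U$ is connected.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:descent}, it is enough to show that $\Gamma_B=\Gamma_C$. Each $B_i'$ is adjacent to every $B_j$ with $j\neq i$, so it lies in $\Gamma_B$ because $d\geq2$. By Lemma~\ref{l:descent} again, we are done if $\delta(B_i')\leq0$ for some $i$.

Suppose instead that $\delta(B_i')\geq1$ for all $i$. Then \eqref{e:exchange} and Lemma~\ref{l:count} give
\[
2\leq\delta(B_i)+\delta(B_i')=\delta(V_i)\leq\#V_i\leq2.
\]
Equality holds throughout. Hence $V_i\in\add(B/B_i)$ and $F(f_i)$ is surjective. So $f=\bigoplus_if_i$ is a radical morphism from $B$ to an object of $\add B$, and every element of $F(B)$ factors through $f$. This gives
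\[
F(B)=F(B)\cdot\rad\End(B).
\]
By Nakayama's lemma $F(B)=0$, contradicting $\dim F(B)=cd>0$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

The following is the general criterion of \cite[Section~4]{FGLZ}, stated for links instead of reduced algebras. It holds for every $A$.

\begin{proposition}\label{p:faces}
All faces of $\HA$ are connected if and only if $\LL_U$ is connected for every basic two-term presilting complex $U$ with $|U|\leq n-2$.
\end{proposition}

\begin{proof}
Every face is non-empty by Lemma~\ref{l:bongartz}. Assume that the links are connected. We show that $\F_U$ is connected by induction on $d=n-|U|$. If $d\leq1$, any two vertices of $\F_U$ are equal or adjacent. If $d\geq2$, the vertices of $\F_U$ are covered by the subgraphs $\F_{U\oplus X}$ with $X$ in $\LL_U$, which are connected by induction. When $X$ and $Y$ are adjacent, $\F_{U\oplus X}$ and $\F_{U\oplus Y}$ both contain $\F_{U\oplus X\oplus Y}$. Since $\LL_U$ is connected, so is $\F_U$.

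Conversely, let $d\geq2$ and let $\F_U$ be connected. Each vertex $T$ of $\F_U$ gives a clique of $\LL_U$, formed by the indecomposable summands of $T/U$. These cliques cover $\LL_U$, and the cliques of adjacent vertices share $d-1\geq1$ elements. So $\LL_U$ is connected.
\end{proof}

Theorem~\ref{t:criterion} follows from Theorem~\ref{t:link} and Proposition~\ref{p:faces}. By Proposition~\ref{p:gentle}, it applies to every finite-dimensional gentle algebra, connected or not. The connectedness of all faces gives Theorem~\ref{t:face}, and that of the face $\F_0=\HA$ is Theorem~\ref{t:connected}.

\appendix

\section{Bongartz completions}\label{s:appendix}

In this appendix $A$ is an arbitrary finite-dimensional algebra. We quote three basic properties of silting complexes.

\begin{lemma}\label{l:silting}
Let $T$ be a basic silting complex in $\K$.
\begin{itemize}
\item[(a)] {\rm\cite[Theorem~2.27]{AI}} The classes of the indecomposable summands of $T$ form a basis of $K_0(\K)$. In particular $|T|=n$.
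\item[(b)] {\rm\cite[Theorem~2.31]{AI}} If $T=V\oplus W$ and $W^*$ is the cone of a left $\add V$-approximation of $W$, then $V\oplus W^*$ is silting.
\item[(c)] {\rm\cite[Proposition~2.8]{IY}} Let $X\in\K$ satisfy $\Hom(T,X[j])=0$ for $j\geq1$ and $\Hom(X,T[j])=0$ for $j\geq2$. Then there is a triangle $T^1\xrightarrow{g}T^0\to X\to T^1[1]$ with $T^0,T^1\in\add T$. After splitting off an isomorphism, $g$ is radical.
\end{itemize}
\end{lemma}

The next two lemmas are also well known (cf.\ \cite{Ai,AIR,J}). We include their proofs.

\begin{lemma}\label{l:bongartz}
Let $V$ be two-term presilting. Complete a right $\add V$-approximation $V'\to A[1]$ and a left $\add V$-approximation $A\to V''$ to triangles
\[
A\to V^+\to V'\to A[1]\qquad\text{and}\qquad A\to V''\to V^-\to A[1].
\]
\begin{itemize}
\item[(a)] Both $V\oplus V^+$ and $V\oplus V^-$ are two-term silting.
\item[(b)] If $X$ is two-term and $\Ext^1(V,X)=0$, then $\Ext^1(V^+,X)=0$.
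\item[(c)] Every morphism $V^+\to A[1]$ factors through $V'$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\Ext^1(A,X)=0$ for all two-term $X$. This gives (b), and taking $X=A$ gives (c). As an extension of two-term complexes, $V^+$ is two-term. In the exact sequence
\[
\Hom(V,V')\to\Hom(V,A[1])\to\Ext^1(V,V^+)\to\Ext^1(V,V')=0
\]
the first map is onto, so $\Ext^1(V,V^+)=0$. Now (b), with $X=V\oplus V^+$, shows that $V\oplus V^+$ is presilting. It is silting because the thick subcategory it generates contains $A$. The argument for $V^-$ is dual, using $\Ext^1(X,A[1])=0$ for two-term $X$.
\end{proof}

The \emph{Bongartz completion} of a basic two-term presilting complex $U$ is the basic complex $U\oplus B$ with $\add(U\oplus B)=\add(U\oplus U^+)$.

\begin{lemma}\label{l:mutation}
Write the Bongartz completion of $U$ as $V\oplus W_1\oplus\dots\oplus W_l$, where $U\in\add V$ and the $W_i$ are indecomposable. Complete minimal left $\add V$-approximations $f_i$ to triangles
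\[
W_i\xrightarrow{f_i}V_i\xrightarrow{g_i}W_i^*\to W_i[1].
\]
Then each $W_i^*$ is indecomposable, and $V\oplus W_1^*\oplus\dots\oplus W_l^*$ is a basic two-term silting complex.
\end{lemma}

\begin{proof}
The complex is silting by Lemma~\ref{l:silting}(b). By Lemma~\ref{l:bongartz}(c), every morphism $W_i\to A[1]$ factors through $\add U$, hence through $f_i$. The exact sequence
\[
\Hom(V_i,A[1])\to\Hom(W_i,A[1])\to\Hom(W_i^*,A[2])\to0
\]
then gives $\Hom(W_i^*,A[2])=0$. The cone $W_i^*$ lives in degrees $-2,-1,0$, and this vanishing says that its first differential is a split monomorphism. So $W_i^*$ is two-term.

The map $g_i$ is a right $\add V$-approximation because $\Ext^1(V,W_i)=0$. Since $W_i\notin\add V$, the map $f_i$ is radical, so $g_i$ is right minimal and $W_i^*\neq0$. A nontrivial decomposition of $W_i^*$ would therefore split the triangle into two nonzero triangles. As $W_i$ is indecomposable, one of them would have first term $0$, against the left minimality of $f_i$. Thus $W_i^*$ is indecomposable. The new silting complex has $n$ indecomposable summands counted with multiplicity, so it is basic by Lemma~\ref{l:silting}(a).
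\end{proof}

\end{document}
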